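# The loop linking number is an invariant of the complement: a proof by centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerville-Ballé proved that the loop linking number of a combinatorially stable line arrangement is an invariant of the homeomorphism type of the complement. His proof uses two rigidity theorems of Waldhausen and the theorem of Jiang and Yau. We replace all three by elementary arguments, the main one being a short computation of centralizers in a group acting on a tree. We also remove the stability hypothesis.

## 1. Introduction

### Definitions

Let $\mathcal A$ be an arrangement of $n$ lines in $\mathbb{CP}^2$. As in [GB], arrangements are assumed not to be pencils. Let $M$ be the complement. The group $H=H_1(M;\mathbb Z)$ is generated by the meridians $m_L$, with the single relation $\sum_L m_L=0$. A point $P$ is *dense* if it lies on at least three lines, and we put $m_P=\sum_{L\ni P}m_L$. Primes denote the corresponding objects for a second arrangement $\mathcal A'$.

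Blowing up the dense points gives a normal crossing divisor. Let $\Gamma$ be its dual graph. The vertices are the lines and the dense points. A line is adjacent to its dense points and to the lines it meets in double points. We write $v\sim w$ for adjacency and fix an orientation of each edge. Put
$$H_v=\langle\, m_v,\ m_w : w\sim v\,\rangle\subset H .$$

Let $B$ be the boundary of a regular neighbourhood of the divisor. Then $M$ is a compact manifold with a collar $B\times[0,\infty)$ attached. We use the usual plumbing description of $B$ (see [GB, §2.2]).

- $B$ is a union of pieces $B_v\cong\Sigma_v\times S^1$, where $\Sigma_v$ is a sphere with $\deg v$ holes. The fibre $S^1$ has class $m_v$.
- For $v\sim w$, the pieces $B_v$ and $B_w$ meet in a boundary torus. The two fibres form a basis of its fundamental group.

In particular, $H_v$ is the image of $H_1(B_v)$ in $H$. An embedding $j:\Gamma\to B\subset M$ is *coherent* if it sends each vertex $v$ into $B_v$, and each edge $vw$ to a path that runs first in $B_v$ and then in $B_w$.

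Let $G$ be an abelian group. The *tensor linking group* $\mathrm{TLG}(\mathcal A,G)$ consists of the cycles
$$\Lambda=\sum_e\lambda_e\otimes e\ \in\ \mathrm{Hom}(H,G)\otimes H_1(\Gamma)$$
such that $\lambda_e$ vanishes on $H_v+H_w$ for every edge $e=vw$. The *loop linking number* $\mathscr L(\mathcal A,\Lambda)\in G$ is the image of $\Lambda$ under $\xi\otimes c\mapsto\xi(j_*c)$, for a coherent $j$.

These are the definitions of [GB, §1], except that there each edge joining two lines is subdivided by a vertex for the double point. The cycle condition makes the two halves carry the same coefficient, up to orientation. Conditions (I) and (II) of [GB] then say exactly that $\lambda_e$ vanishes on $H_v+H_w$.

A *combinatorial isomorphism* $\sigma:\mathcal A\to\mathcal A'$ is an isomorphism $\Gamma\to\Gamma'$ that maps the lines onto the lines. Relabelling edges and meridians gives an isomorphism $\sigma_*$ of tensor linking groups. The arrangement is *combinatorially stable* if the subgroup $\mathrm{Aut}(\mathcal A)$ of the finite group $\mathrm{Aut}(\Gamma)$ is the whole group. The *full loop linking number* is
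$$\overline{\mathscr L}(\mathcal A,\Lambda)=\{\pm\mathscr L(\mathcal A,\tau_*\Lambda):\tau\in\mathrm{Aut}(\mathcal A)\}.$$

Following [JY], we call $\mathcal A$ *exceptional* if some line contains at most two singular points. Otherwise every vertex of $\Gamma$ has degree at least $3$.

### Results

**Theorem A.** *Let $h:M\to M'$ be a homeomorphism. If one of $\mathcal A,\mathcal A'$ is exceptional, then they are combinatorially isomorphic and both tensor linking groups are zero. Otherwise the following hold for all $G$ and all $\Lambda\in\mathrm{TLG}(\mathcal A,G)$.*

1. *Suppose that $h_*m_L=m_{\sigma L}$ for a bijection $\sigma:\mathcal A\to\mathcal A'$, as happens when $h$ respects order and orientation. Then $\sigma$ is a combinatorial isomorphism and $\mathscr L(\mathcal A',\sigma_*\Lambda)=\mathscr L(\mathcal A,\Lambda)$.*

2. *Suppose that $\mathcal A$ is combinatorially stable. Then $h_*m_L=\varepsilon\, m_{\sigma L}$ for a combinatorial isomorphism $\sigma$ and a sign $\varepsilon$ independent of $L$, and*
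$$\mathscr L(\mathcal A',\sigma_*\Lambda)=\varepsilon\,\mathscr L(\mathcal A,\Lambda),\qquad \overline{\mathscr L}(\mathcal A',\sigma_*\Lambda)=\overline{\mathscr L}(\mathcal A,\Lambda).\tag{1}$$

This contains the main theorem of [GB] in both its ordered and unordered forms (Theorems 2.6 and 2.7 there, where $\sigma_*$ is written $\tilde h$).

**Theorem B.** *For any two arrangements with homeomorphic complements, stable or not, there are a combinatorial isomorphism $\sigma$ and a sign $\varepsilon$ such that (1) holds for all $G$ and $\Lambda$.*

### Previous work and what is new

The invariant is due to Cadegan-Schlieper [C], who generalized the $\mathcal I$-invariant of Artal, Florens and Guerville-Ballé [AFG]. He proved invariance under ordered, oriented homeomorphisms of the pair $(\mathbb{CP}^2,\bigcup L)$.

Guerville-Ballé [GB] extended this to complements, following a method of Artal, Cogolludo and Martín-Morales [ACM, Theorem 2.2]. His is the only earlier proof that I know. It uses:

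- Waldhausen's theorem that homotopy equivalences of closed Haken manifolds are realized by homeomorphisms [W2];
- Waldhausen's theorem that homeomorphisms of graph manifolds can, with some exceptions, be isotoped to respect the graph structure [W1];
- the theorem of Jiang and Yau [JY] that the complement determines the combinatorics, which itself rests on Waldhausen's work.

Rodau's later refinement of the invariant [Ro] also relies on [W1].

The proof below uses none of these, and it never constructs a homeomorphism or isotopy of 3-manifolds. The point is that $\mathscr L$ can be read from the action of $\pi_1(B)$ on a tree (Lemma 2), and the tree can be read from the group (Lemma 1). Besides elementary topology, Theorem A needs only two textbook facts about trees, stated where they are used.

What is new is this proof, together with Theorem B. The latter also recovers the Jiang–Yau theorem for non-pencils.

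Some ingredients are known, and we prove them in the form needed. Step 1 below is Lemma 1 of the announcement [JY]. Lemma 1 below is an easy case of the description of centralizers in 3-manifold groups due to Jaco–Shalen [JS] and Johannson. Its proof starts from the familiar acylindricity of the action (see [WZ, §2.3]). Lemma 5 is related to Theorem 5 of the announcement [JY].

## 2. Invariance

In Sections 2 and 3, both arrangements are non-exceptional and $h:M\to M'$ is a homeomorphism. Note that $n=n'$, since $H$ has rank $n-1$. Put $\Pi=\pi_1(B)$, and let $\rho:\Pi\to H$ be induced by the inclusion.

### Step 1. From the complement to the group

For large $t$, the map $h$ sends $B\times[t,\infty)$ into the collar of $M'$. Restricting to $B\times\{t\}$ and projecting gives a map $h_\infty:B\to B'$. Sliding along the collars shows that its homotopy class is independent of $t$, and that the construction respects composition. Hence $(h^{-1})_\infty$ is a homotopy inverse of $h_\infty$. Moreover, $h_\infty$ is homotopic in $M'$ to $h|_B$. We obtain an isomorphism
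$$\theta:\Pi\to\Pi'\qquad\text{with}\qquad\rho'\theta=h_*\rho.\tag{2}$$

### Step 2. From the group to the tree

The boundary tori are $\pi_1$-injective in the pieces. By the basic theorem on graphs of spaces [SW], the universal cover $\widetilde B$ therefore consists of copies of the universal covers of the pieces, glued along planes in the pattern of a tree $T$. The group $\Pi$ acts on $T$ without inversions and with quotient $\Gamma$. The stabilizers are the fundamental groups of the pieces and of the tori.

So, for a vertex $a$ of $T$ lying over $v$, we have the following.

- **(T1)** The stabilizer of $a$ is $\Pi_a=F\times\langle z_a\rangle$, where $F\cong\pi_1(\Sigma_v)$ is free of rank at least $2$ and $z_a$ is the fibre. Also $\rho(z_a)=m_v$ and $\rho(\Pi_a)=H_v$.
- **(T2)** The stabilizer of an edge $ab$ is free abelian with basis $z_a,z_b$.
- **(T3)** The stabilizers of two distinct edges at $a$ intersect in $\langle z_a\rangle$.

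For (T3), give $\Sigma_v$ a hyperbolic metric with geodesic boundary. The edges at $a$ correspond to the boundary geodesics of $\widetilde\Sigma_v$, and a nontrivial element of $F$ preserves only one geodesic.

**Lemma 1.** *The vertices fixed by $z_a$ are exactly $a$ and its neighbours. The groups $\Pi_a$ are pairwise distinct, and they are exactly the nonabelian centralizers of nontrivial elements of $\Pi$.*

*Proof.* An element fixing a path with four distinct vertices $a,b,c,d$ lies in $\langle z_b\rangle\cap\langle z_c\rangle$ by (T3), so it is trivial by (T2). Thus the fixed subtree of a nontrivial element has diameter at most $2$.

By (T2), $z_a$ fixes the star of $a$, and so it fixes nothing more. This star determines $a$, and $\langle z_a\rangle$ is the centre of $\Pi_a$. Hence the $\Pi_a$ are distinct. An element commuting with $z_a$ preserves the star, so it fixes $a$. Thus the centralizer of $z_a$ is $\Pi_a$.

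Conversely, suppose $g\neq1$ has nonabelian centralizer $C$. If $g$ fixes no vertex, then it translates along a unique invariant line [S, I.6.4]. The group $C$ acts on this line by translations, and faithfully by the diameter bound. Then $C$ is cyclic, a contradiction.

So the fixed subtree of $g$ is nonempty and bounded. The group $C$ fixes its centre, and hence fixes a vertex $a$, as there are no inversions. Thus $g\in C\subset F\times\langle z_a\rangle$. Nontrivial elements of $F$ have cyclic centralizers in $F$, and $C$ is nonabelian. Therefore $g\in\langle z_a\rangle$ and $C=\Pi_a$. ∎

### Step 3. From the tree to the invariant

**Lemma 2.** *For each vertex $v$ of $\Gamma$, choose any lift $\tilde v\in T$. For each edge $e$ from $v$ to $w$, choose any $g_e\in\Pi$ such that $g_e\tilde w$ is adjacent to $\tilde v$. Then*
$$\mathscr L(\mathcal A,\Lambda)=\sum_e\lambda_e(\rho(g_e)).$$

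*Proof.* Let $j$ be coherent, and lift each $j(v)$ to a point $x_v$ of the piece $\tilde v$ of $\widetilde B$. The lift of $j(e)$ starting at $x_v$ ends at $k_ex_w$ for some $k_e\in\Pi$, and $k_e\tilde w$ is adjacent to $\tilde v$.

Let $p_v$ be the projection of a path from the base point of $\widetilde B$ to $x_v$. Then $k_e$ is the class of the loop $p_v\,j(e)\,p_w^{-1}$. The paths $p_v$ cancel in any cycle, so $\mathscr L(\mathcal A,\Lambda)=\sum_e\lambda_e(\rho(k_e))$.

The edges $(\tilde v,g_e\tilde w)$ and $(\tilde v,k_e\tilde w)$ both lie over $e$, so they differ by an element of $\Pi_{\tilde v}$. Hence $g_e\in\Pi_{\tilde v}\,k_e\,\Pi_{\tilde w}$. Thus $\rho(g_e)-\rho(k_e)$ lies in $H_v+H_w$, where $\lambda_e$ vanishes. ∎

**Proposition 3.** *There is a graph isomorphism $\phi:\Gamma\to\Gamma'$ with $h_*m_v=\pm m_{\phi v}$ for every vertex $v$. The formula*
$$h_\sharp\Lambda=\sum_e(\lambda_e\circ h_*^{-1})\otimes\phi(e)$$
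*defines an isomorphism of tensor linking groups, and $\mathscr L(\mathcal A',h_\sharp\Lambda)=\mathscr L(\mathcal A,\Lambda)$.*

*Proof.* By Lemma 1, the rule $\theta(\Pi_a)=\Pi'_{\Phi a}$ defines a bijection $\Phi$ from the vertices of $T$ to those of $T'$, and $\Phi(ga)=\theta(g)\Phi(a)$. Taking centres gives $\theta(z_a)=z_{\Phi a}^{\pm1}$. Distinct vertices $a,b$ are adjacent exactly when $z_a\in\Pi_b$, so $\Phi$ is an isomorphism of trees.

Let $\phi$ be the induced isomorphism of the quotient graphs. By (2), $h_*m_v=\pm m_{\phi v}$ and $h_*H_v=H'_{\phi v}$. So $h_\sharp$ is an isomorphism of tensor linking groups.

Orient the edges of $\Gamma'$ by means of $\phi$. If $\tilde v,g_e$ are choices for $\mathcal A$ as in Lemma 2, then $\Phi\tilde v,\theta(g_e)$ are such choices for $\mathcal A'$. Hence
$$\mathscr L(\mathcal A',h_\sharp\Lambda)=\sum_e\lambda_e\big(h_*^{-1}\rho'\theta(g_e)\big)=\sum_e\lambda_e(\rho(g_e))=\mathscr L(\mathcal A,\Lambda).\qquad∎$$

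**Corollary 4.** *Suppose that $h_*m_L=\pm m_{\sigma L}$ for some map $\sigma:\mathcal A\to\mathcal A'$. Then $\sigma$ is a combinatorial isomorphism, the signs have a common value $\varepsilon$, and (1) holds.*

*Proof.* We have $m_{\phi L}=\pm m_{\sigma L}$. If $\phi L\ne\sigma L$, this forces $\phi L$ to be a point on all lines of $\mathcal A'$ except $\sigma L$, and then $\mathcal A'$ is exceptional. So $\phi$ extends $\sigma$, and it is a combinatorial isomorphism because $n=n'$.

Applying $h_*$ to $\sum_L m_L=0$ shows that the signs agree. Thus $h_\sharp=\varepsilon\sigma_*$, and Proposition 3 gives the first equality in (1). Apply that equality to $\tau_*\Lambda$ for all $\tau\in\mathrm{Aut}(\mathcal A)$. Since $\sigma\,\mathrm{Aut}(\mathcal A)=\mathrm{Aut}(\mathcal A')\,\sigma$, we get the second. ∎

This proves part 1 of Theorem A.

## 3. Stable arrangements

Let $K$ be a line, and let $d_K$ be the number of dense points on it. The other lines are partitioned according to the point where they meet $K$. Modulo $m_K$, the classes $m_w$ with $w\sim K$ are the sums over the blocks of this partition. Hence:

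> **(R)** Modulo $m_K$, the only relation among the $m_w$ with $w\sim K$ is that their sum is zero. In $H$ itself, $\sum_{w\sim K}m_w=(d_K-1)\,m_K$.

This holds for exceptional arrangements too.

**Lemma 5.** *Let $X$ be the set of lines that $\phi$ sends to points, and suppose $X\neq\emptyset$. Then $X$ is a triangle with dense vertices, every line of $\mathcal A$ passes through one of these vertices, and $\mathcal A$ is not combinatorially stable.*

*Proof.* Let $K\in X$ and $Q=\phi K$. Pulling back $m_Q=\sum_{w\sim Q}m_w$ gives
$$m_K=\sum_{w\sim K}\pm m_w .$$
By (R), the signs agree and $d_K-1=\pm1$. If $d_K=0$, then $\deg Q=\deg K=n-1$, and $\mathcal A'$ is exceptional. So $d_K=2$.

Let $P$ be either dense point of $K$. Its image is adjacent to $Q$, so it is a line. By the same argument for $\phi^{-1}$, the line $\phi P$ has exactly two dense points. In other words, $P$ lies on exactly two lines of $X$.

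Two lines of $X$ are never adjacent, so they meet in a dense point. Thus $X$ consists of $K$ and one further line through each of its two dense points. It is a triangle $K_1,K_2,K_3$, and the dense points on its sides are exactly its vertices. Let $P_i$ be the vertex opposite $K_i$.

A line $L$ missing all three vertices would be adjacent to $K_1$ and $K_2$, as $P_3$ is. Then $\phi L$ and $\phi P_3$ would be two distinct lines through the two points $\phi K_1$ and $\phi K_2$, which is impossible.

So each line outside $X$ passes through exactly one $P_i$. Among the six vertices $K_1,\dots,P_3$ of $\Gamma$, it is adjacent to just $P_i$ and $K_i$. These six vertices span a hexagon with $K_i$ opposite $P_i$, and no other dense point is adjacent to them. Exchanging $K_i$ with $P_i$ for all $i$, and fixing the other vertices, is therefore an automorphism of $\Gamma$ outside $\mathrm{Aut}(\mathcal A)$. ∎

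So if $\mathcal A$ is stable, $\phi$ sends lines to lines and Corollary 4 applies. This proves part 2 of Theorem A.

## 4. Exceptional arrangements

Let $\mathcal A$ be exceptional, and put a line with two singular points at infinity. In suitable coordinates, the other lines are $p\ge1$ vertical and $q\ge1$ horizontal lines. Thus $M$ is a product of two punctured planes, and $\pi_1(M)=F_p\times F_q$ is a product of free groups.

If $K$ is vertical and $L$ is horizontal, then $H_K+H_L=H$, so $\lambda_{KL}=0$. The remaining edges of $\Gamma$ form a tree, which carries no nonzero cycle. Hence $\mathrm{TLG}(\mathcal A,G)=0$.

Now suppose $M'\cong M$, so that $\pi_1(M')=F_p\times F_q$ and $H'=\mathbb Z^p\oplus\mathbb Z^q$. Some line $L\in\mathcal A'$ has $m_L$ in neither summand, since otherwise $\sum m_L=0$ would split into two relations. The fibre of $B'_L$ then has two nontrivial components in $F_p\times F_q$, so its centralizer is $\mathbb Z^2$.

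This centralizer contains the image of $\pi_1(B'_L)$, so $H'_L$ has rank at most $2$. By (R), that rank is $\deg L$. Hence $\mathcal A'$ is exceptional too. Finally, the Betti numbers $p+q$ and $pq$ determine $\{p,q\}$, and so the combinatorics. This completes the proof of Theorem A. ∎

## 5. Removing the stability hypothesis

This section is not needed for Theorem A. It uses Randell's lattice-isotopy theorem [Ra]: *if two line arrangements are joined by a smooth path of arrangements with constant combinatorics, then a homeomorphism of $\mathbb{CP}^2$ takes each line of the first to the corresponding line of the second.*

*Proof of Theorem B.* By Section 4 and Corollary 4, we may assume that we are in the situation of Lemma 5. Choose coordinates in which the triangle is $xyz=0$. The other lines of $\mathcal A$ have the forms
$$x=\alpha y,\qquad y=\beta z,\qquad z=\gamma x\qquad(\alpha,\beta,\gamma\in\mathbb C^*).$$
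Coincidences and concurrences among lines of these forms are determined by which of the finitely many numbers $\alpha/\alpha'$, $\beta/\beta'$, $\gamma/\gamma'$ and $\alpha\beta\gamma$ equal $1$.

For $t\in\mathbb C$, apply the homomorphism $u\mapsto u_t=u|u|^{-t}$ of $\mathbb C^*$ to all the coefficients, and call the result $\mathcal A_t$. Note that $u_0=u$ and $u_2=1/\bar u$. For $u\ne1$, the set $\{t:u_t=1\}$ is therefore closed and discrete, and contains neither $0$ nor $2$. So there is a smooth path from $0$ to $2$ along which $\mathcal A_t$ has constant combinatorics. Randell's theorem gives a homeomorphism $M\to M(\mathcal A_2)$ that preserves each meridian up to sign.

Compose it with the conjugate Cremona map
$$M(\mathcal A_2)\to M,\qquad[x:y:z]\mapsto[1/\bar x:1/\bar y:1/\bar z].$$
The result is a homeomorphism $k:M\to M$ with $k_*m_{K_i}=\pm m_{P_i}$, and $k_*m_L=\pm m_L$ for $L\notin X$. Now $\phi$ sends each $P_i$, and each line outside $X$, to a line. So $h\circ k$ satisfies the hypothesis of Corollary 4, which gives (1). ∎

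**Remark.** Properly homotopic maps give homotopic maps $h_\infty$ in Step 1. Theorems A and B therefore hold, with the same proofs, for proper homotopy equivalences. By [GB, §5.4], the invariant is not determined by the ordinary homotopy type of the complement.

## References

[ACM] E. Artal Bartolo, J. I. Cogolludo-Agustín, J. Martín-Morales, *Triangular curves and cyclotomic Zariski tuples*, arXiv:1904.09305.

[AFG] E. Artal Bartolo, V. Florens, B. Guerville-Ballé, *A topological invariant of line arrangements*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 949–968.

[C] W. Cadegan-Schlieper, Ph.D. thesis, UCLA, 2018.

[GB] B. Guerville-Ballé, *The loop linking number of line arrangements*, arXiv:2004.03550. Numbering follows the arXiv version.

[JS] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.

[JY] T. Jiang, S. S.-T. Yau, *Intersection lattices and topological structures of complements of arrangements in $\mathbb{CP}^2$*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 357–381. Announcement: Bull. Amer. Math. Soc. 29 (1993), 88–93.

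[Ra] R. Randell, *Lattice-isotopic arrangements are topologically isomorphic*, Proc. Amer. Math. Soc. 107 (1989), 555–559.

[Ro] A. Rodau, *Homology inclusion of complex line arrangements*, arXiv:2501.10558.

[S] J.-P. Serre, *Trees*, Springer, 1980.

[SW] P. Scott, C. T. C. Wall, *Topological methods in group theory*, in Homological Group Theory, London Math. Soc. Lecture Note Ser. 36 (1979), 137–203.

[W1] F. Waldhausen, *Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II*, Invent. Math. 3 (1967), 308–333; 4 (1967), 87–117.

[W2] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.

[WZ] H. Wilton, P. Zalesskii, *Profinite properties of graph manifolds*, arXiv:0807.3727.
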